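\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Rationality of Moduli of Morphisms on Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
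\maketitle

\begin{abstract}
Let $\M_d^n$ be the moduli space of degree $d>1$ morphisms on $\PP^n$. Levy proved that $\M_d^1$ is rational, and expected the same for all $n$. We prove three results over an arbitrary field. First, $\M_d^n$ is birational to the product of an affine space and one smaller moduli space for each prime dividing $\gcd(n+1,d-1)$. Second, $\M_d^n$ is rational if the part of $n+1$ supported on these primes divides $420$, or divides $840$ when $d\equiv3\pmod4$. This includes every $d$ when $n\le6$, and every $n$ when $d=2$. Third, rationality for all $d$ in any dimension not covered here would settle an open case of the stable rationality problem for centers of generic division algebras.
\end{abstract}

\section{Introduction and Notation}

Fix a field $k$ and integers $n\ge1$ and $d\ge2$. Put $m=n+1$, and let $W=k^m$, with basis $w_0,\ldots,w_n$ and coordinates $x_0,\ldots,x_n$. A morphism of degree $d$ on $\PP^n$ lifts to an element $f=(f_0,\ldots,f_n)$ of $V=\Sym^dW^*\otimes W$, unique up to a scalar. These morphisms form an open set $\Hom_d^n\subset\PP(V)$, on which $\PGL(m)$ acts by conjugation. The geometric quotient $\M_d^n$ exists by \cite{Sil,PST,Lev}. It has function field $k(V)^{\GL(m)}$, and
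\begin{equation}\label{dim}
\dim\M_d^n=m\left(\binom{m+d-1}{d}-m\right).
\end{equation}
We write $X\sim X'$ for birational equivalence over $k$.

Silverman \cite{Sil} showed that $\M_2^1\cong\A^2$, and Levy \cite[Theorem 4.1]{Lev} showed that $\M_d^1$ is rational for every $d$. For $n\ge2$, Levy obtained only unirationality, and stated that he expected rationality. Whether all, some, or none of these spaces are rational is Question 10.6(a) in the survey \cite{Trends}. The closest work in higher dimension that we know of is by Popov \cite{Pop}. He gives a rational parametrization of generic nonassociative algebras over algebraically closed fields of characteristic not $2$. Over such fields, the case $d=2$ is the corresponding problem for commutative algebras.

To state our results, let $p$ run over the primes dividing $\gcd(n+1,d-1)$. Write $m_p$ and $e_p$ for the largest powers of $p$ dividing $n+1$ and $\gcd(n+1,d-1)$ respectively, and put $m_0=\prod m_p$. After collecting some tools in section 2, we prove in section 3 that
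\[
\M_d^n\sim\A^r\times\prod_p\M_{e_p+1}^{m_p-1}
\]
for some $r\ge0$. In section 4 we prove the main theorem: \emph{$\M_d^n$ is rational over $k$ if $m_0\mid420$, and also if $m_0\mid840$ and $d\equiv3\pmod4$.} In particular, Levy's theorem holds on $\PP^n$ whenever $n+1$ divides $420$. The pairs $(n,d)$ covered have density about $0.88$.

The number $420$ comes from an older problem. Let $Z_m$ be the quotient of the space of pairs of $m\times m$ matrices by simultaneous conjugation; its function field is the center of the generic division algebra of degree $m$. It is rational for $m=2$ by Procesi \cite{Pro}, for $m=3,4$ by Formanek \cite{For3,For4}, and for $m=5$ by a recent theorem of Belmans \cite{Bel}. Bessenrodt and Le Bruyn \cite{BL} proved that $Z_5$ and $Z_7$ are stably rational. With the reduction to prime powers of Katsylo and Schofield \cite{Kat,Sch}, this gives stable rationality for $m\mid420$. No other case is known; see the account in \cite{Bel}. We will show that for $m\ge3$ the space $\M_{m+1}^{m-1}$ is birational to the product of $Z_m$ and an affine space. Levy's expectation therefore contains this problem, and we neither prove nor disprove it in full.

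Our method is to split off a large affine space from $\M_d^n$, and then to carry out stable birational equivalences within the room it provides. As in \cite{Lev}, the first step uses the fixed points of the map. The reduction to prime powers follows the idea of Katsylo and Schofield. Stable rationality results are not enough by themselves, since we need to know how many variables they consume. We therefore prove versions with explicit bounds, and credit the originals where they arise.

\section{Quotients and Twisted Forms}

Groups denoted by $G$ or $H$ are smooth and affine, and $G$-varieties are smooth, geometrically integral, and quasi-projective. A $G$-variety $Y$ is \emph{generically free} if its scheme-theoretic stabilizers are trivial on a dense open set. In that case a dense open subset of $Y$ is a $G$-torsor over a variety $Y/G$ with function field $k(Y)^G$ \cite[Theorem 4.7]{BF}. We call its generic fiber the generic torsor of $Y$.

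A $G$-torsor $P$ over a field $K\supset k$ defines a twisted form ${}^PY=(P\times Y)/G$. We call $Y$ \emph{universally rational} if ${}^PY$ is rational over $K$ for all $K$ and $P$. By Hilbert's Theorem 90, this holds for representations and their projectivizations. It passes to dense invariant open subsets and to equivariant vector bundles. It also holds for $G/N$ when $G^\circ$ is reductive and $N$ is the normalizer of a maximal torus, because the variety of maximal tori of a reductive group is rational over any field \cite[XIV, Theorem 6.1]{SGA}. A \emph{model} for $G$ is a generically free, universally rational $G$-variety.

To count variables, we write $X\approx_DX'$ if $D\ge\dim X,\dim X'$ and
\[
X\times\A^{D-\dim X}\sim X'\times\A^{D-\dim X'}.
\]
This relation is transitive, and remains true when $D$ is increased. If $X'$ is a point, we say that $X$ is \emph{rational in dimension $D$}. Our first lemma lists standard forms of the no-name lemma \cite{BK}.

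\begin{lem}\label{noname}
Let $Y$ be a generically free $G$-variety.
\begin{enumerate}
\item[(a)] If $E\to Y$ is an equivariant torsor under an equivariant vector bundle of rank $r$, then $E/G\sim Y/G\times\A^r$. This applies to a surjection of representations, or of equivariant vector bundles over a common base.
\item[(b)] If $Y'$ is universally rational, then $(Y\times Y')/G\sim Y/G\times\A^{\dim Y'}$. Hence two models satisfy $Y/G\approx_DY'/G$ with $D=\dim Y+\dim Y'-\dim G$.
\item[(c)] Let $H\subset G$ be such that $G/H$ is universally rational. Then $Y/H\sim Y/G\times\A^{\dim G/H}$. A model for $G$ is a model for $H$, and if $U$ is a model for $H$, then $G\times^HU$ is a model for $G$ with quotient $U/H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the generic torsor of $Y$. In (a), descent shows that the generic fiber over $Y/G$ is a torsor under a vector space, hence an affine space. In (b), the generic fiber is ${}^PY'$. The first claim of (c) is (b) with $Y'=G/H$. The second holds because twisting by an $H$-torsor is the same as twisting by the induced $G$-torsor. For the third, a twisted form of $G\times^HU$ maps to a twisted form of $G/H$, and the generic fiber is a twisted form of $U$.
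\end{proof}

We also need to compare different groups that have the same torsors.

\begin{lem}\label{compare}
Let $G$ and $G'$ be connected groups, all of whose torsors over fields have automorphism groups that are rational varieties. Suppose there are bijections $\phi:H^1(K,G)\to H^1(K,G')$, natural in the field $K\supset k$. If $Y$ and $Y'$ are models for $G$ and $G'$, then $Y/G\approx_DY'/G'$ with $D=\dim Y+\dim Y'$.
\end{lem}

\begin{proof}
Let $P$ and $P'$ be the generic torsors, defined over $F=k(Y/G)$ and $F'=k(Y'/G')$. Over $K=k(Y/G\times Y'/G')$, consider the geometrically integral varieties
\[
I=\Isom_G(P,\phi^{-1}P'),\qquad I'=\Isom_{G'}(\phi P,P').
\]
The generic fiber of ${}^{\phi P}Y'\dashrightarrow(Y'/G')_F$ is $I'$. Thus $K(I')=F({}^{\phi P}Y')$ is purely transcendental over $F$. Over $K(I')$ we have $\phi P\cong P'$, so $I$ has a point there. It is then isomorphic to the automorphism group of $P$, which is rational. Hence $K(I\times I')$ is purely transcendental over $F$, and by symmetry over $F'$. Its transcendence degree over $k$ is $D$.
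\end{proof}

\section{The Birational Type of $\M_d^n$}

The space $\Mat_m^2$ is a model for $\PGL(m)$, since a general pair of matrices generates the matrix algebra. Its quotient is $Z_m$. We will prove the following:

\begin{thm}\label{product}
Let $k$ be any field, $n\ge1$, and $d\ge2$.
\begin{enumerate}
\item[(a)] For some $r\ge0$ we have $\M_d^n\sim\A^r\times\prod_p\M_{e_p+1}^{m_p-1}$, where $p$ runs over the primes dividing $\gcd(n+1,d-1)$.
\item[(b)] If $n\ge2$ and $n+1$ divides $d-1$, then $\M_d^n\sim\A^r\times Z_{n+1}$ for some $r\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $n=1$ this follows from Levy's theorem, so assume $m\ge3$. For $d=2$ the product is empty, and we construct a normal form directly.

\begin{lem}\label{quadratic}
$\M_2^n$ is rational.
\end{lem}

\begin{proof}
Attach to $f\in V$ the linear form $\ell=\dv f=\sum\partial f_i/\partial x_i$ and the quadratic form $q=\ell\circ f$. Both depend equivariantly on $f$. We define an open set $O$ of pairs $(\ell,q)$ with $\ell\ne0$, and an equivariant morphism $v:O\to W$. Let $b$ be the polar form of $q$. If the characteristic is not $2$, or $m$ is even, we require $b$ to be nondegenerate and define $v$ by $b(v,\cdot)=\ell$. Otherwise, we require the radical of $b$ to be a line on which $\ell$ is nonzero, and define $v$ by $b(v,\cdot)=0$ and $\ell(v)=1$.

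Let $V^\circ\subset V$ be the open set on which $(\ell,q)\in O$ and the iterates $v,f(v),\ldots,f^n(v)$ form a basis. Then $V^\circ\cong\GL(m)\times\Sigma$, where $\Sigma$ is the locus on which this basis is $w_0,\ldots,w_n$. It suffices to show that $\Sigma$ is nonempty and rational. It maps to
\[
B=\{(\ell,q)\in O:\ v=w_0,\ q(w_i)=\ell(w_{i+1})\text{ for }i<n\}.
\]
All these equations are affine-linear in $(\ell,q)$, so $B$ is open in an affine space.

To see that $B$ is nonempty, work over $\bar k$ and choose $(\ell,q)\in O$ with $q(v)\ne0$. In the first case above, $v$ can be any nonzero vector; in the second, take $\ell=x_0$ and $q=x_0^2+x_1x_2+\cdots+x_{n-1}x_n$. Put $v_0=v$, and for $i<n$ choose $v_{i+1}$ general in the affine hyperplane $\ell=q(v_i)$. Inductively this hyperplane misses the origin, so $q(v_{i+1})\ne0$ and $v_{i+1}$ is independent of $v_0,\ldots,v_i$. Moving the $v_i$ to the $w_i$ gives a point of $B$.

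Write $f=\sum_{i\le j}x_ix_jf_{ij}$ with $f_{ij}\in W$, and $q=\sum_{i\le j}q_{ij}x_ix_j$. The fiber of $\Sigma$ over $(\ell,q)\in B$ is given by
\[
f_{ii}=w_{i+1}\ (i<n),\qquad \ell(f_{ij})=q_{ij},\qquad \dv f=\ell.
\]
The first two sets of equations are compatible by the definition of $B$, and define a bundle of affine spaces. The divergence is surjective on each of its fibers. Indeed, given $j$, we can choose $i$ with $x_i\notin\langle\ell,x_j\rangle$, since $m\ge3$, and then $u\in\ker\ell$ with $u_i=1$ and $u_j=0$. Adding $x_ix_ju$ to $f$ preserves the first two sets of equations and adds $x_j$ to $\dv f$. So $\Sigma$ is a bundle of affine spaces over $B$, and is rational.
\end{proof}

From now on $d\ge3$. For $e\ge0$ let $G_{m,e}=\GL(m)/\mu_e$, where $\mu_0=\mathbb{G}_m$, and let $N_{m,e}$ be the image of the monomial matrices. A scalar $t$ acts on $V$ by $t^{1-d}$, so $G_{m,d-1}$ acts on $V$. Let $U_{m,e}$ be the space of maps of the form
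\[
f_i=\sum_{j\ne i}a_{ij}x_j^{e+1},\qquad 0\le i\le n.
\]
It is a representation of $N_{m,e}$ of dimension $m^2-m$.

This representation is generically free. The diagonal torus acts on $a_{ij}$ by $t_it_j^{-e-1}$. Since $m\ge3$, the equations $t_i=t_j^{e+1}$ force all the $t_i$ to be equal, and so define $\mu_e$. Thus the torus of $N_{m,e}$ acts freely where all $a_{ij}$ are nonzero. The group $S_m$ acts faithfully on the lattice of invariant Laurent monomials, because the standard representation occurs twice in the permutation representation on ordered pairs $i\ne j$, and only once in $\Q^m$. This proves generic freeness. We put
\[
X_{m,e}=U_{m,e}/N_{m,e},\qquad Y_{m,e}=G_{m,e}\times^{N_{m,e}}U_{m,e}.
\]
By Lemma~\ref{noname}(c), $Y_{m,e}$ is a model for $G_{m,e}$ of dimension $2(m^2-m)$, with quotient $X_{m,e}$.

Let $Q$ be the quotient of $V$ by the maps $x\mapsto h(x)x$, with $h$ of degree $d-1$. The Euler sequence identifies $Q$ with $H^0(\PP^n,T_{\PP^n}(d-1))$. The zeros of the section attached to a morphism are its fixed points.

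\begin{lem}\label{free}
The action of $G_{m,d-1}$ on $Q$ is generically free.
\end{lem}

\begin{proof}
Work over $\bar k$. At a zero $P$ of $s\in Q$, the derivative $D_Ps$ is an endomorphism of the tangent space, defined up to a scalar. When it is invertible, put $j(P)=(\operatorname{tr}D_Ps)^n/\det D_Ps$. This is a nonconstant function of $D_Ps$, since $n\ge2$.

Forms of degree $d\ge3$ can have arbitrary $1$-jets at two distinct points. The same is true for sections of $T_{\PP^n}(d-1)$, which is a quotient of $\mathcal{O}(d)\otimes W$. Hence the pairs $(s,P)$ with $P$ a degenerate zero form a set of dimension less than $\dim Q$. So do the triples $(s,P,P')$ with $P\ne P'$ nondegenerate zeros and $j(P)=j(P')$. A general $s$ therefore has a finite reduced zero scheme, whose points are separated by $j$.

These points include a projective frame. Indeed, the variety of sections together with a frame of $n+2$ zeros is a vector bundle over the variety of frames, of total dimension at least $\dim Q$. Its fiber over $(x_0^d,\ldots,x_n^d)\in Q$ is finite and nonempty, so it dominates $Q$.

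Now let $R$ be a local $\bar k$-algebra, and let $g\in\GL(m,R)$ fix a general $s$. Then $g$ permutes the zeros of $s$ and preserves $j$. So it fixes a frame, and is a scalar. This scalar lies in $\mu_{d-1}(R)$.
\end{proof}

\begin{lem}\label{reduce}
For $m,d\ge3$ we have $\M_d^n\sim X_{m,d-1}\times\A^r$ for some $r\ge0$.
\end{lem}

\begin{proof}
Drop the subscripts $m,d-1$ from $G,N,U$. By Lemmas~\ref{free} and \ref{noname}(a),
\[
\M_d^n\sim Q/G\times\A^c,\qquad c=\binom{m+d-2}{d-1}.
\]

\textit{Case 1.} $d\ge4$. Then $c\ge\binom{m+2}3\ge m^2-m=\dim G/N$. By Lemma~\ref{noname}(c), $\M_d^n$ is birational to the product of $Q/N$ and an affine space. Taking the coefficients of $x_j^d$ in $f_i$, for $i\ne j$, defines an $N$-equivariant surjection $Q\to U$. We conclude by Lemma~\ref{noname}(a).

\textit{Case 2.} $d=3$. Let $\Omega\subset\bigwedge^2W^*$ be the set of alternating forms of maximal rank. Since $c=\dim\Omega+m$, we have $\M_3^n\sim(\Omega\times Q)/G\times\A^m$. For $\omega\in\Omega$, the quartic $\omega(x,f(x))$ depends only on the class of $f$ in $Q$. The quartics so obtained are those vanishing on the radical of $\omega$, which is zero or a line. We thus get a surjection from $\Omega\times Q$ onto a subbundle $Y\subset\Omega\times\Sym^4W^*$, and $Y$ surjects onto $\Sym^4W^*$.

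A general quartic hypersurface in $\PP^n$, $n\ge2$, has no nontrivial automorphism in $\PGL(m,\bar k)$, in any characteristic; see \cite[\S11.8]{KS} and \cite[\S1]{Poo}. It has no infinitesimal ones either. By semicontinuity it suffices to give one quartic $F$ for which an identity $\sum\ell_i\,\partial F/\partial x_i=\lambda F$, with $\ell_i$ linear, forces $(\ell_i)$ to be a multiple of $(x_i)$. Outside characteristic $2$, take $F=\sum x_i^4$. In characteristic $2$, take $F=x_0^4+\sum_{i\ge1}x_{i-1}x_i^3$. The coefficient of $x_0^4$ gives $\lambda=0$, and the identity becomes $\sum_{i\ge1}x_i^2u_i=0$ with $u_i=\ell_ix_{i-1}+\ell_{i-1}x_i$. So $u_i=\sum_{j\ge1}c_{ij}x_j^2$ for an alternating matrix $(c_{ij})$. As $u_i\in(x_{i-1},x_i)$, we get $c_{ij}=0$ for $j>i$. Hence all $u_i$ vanish, as required.

The stabilizer in $\GL(m)$ of a general point of $Y$ therefore consists of the scalars fixing $\omega$, and is $\mu_2$. So $Y$ is a model for $G$. Lemma~\ref{noname}(a) gives $\M_3^n\sim Y/G\times\A^{c'}$, where
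\[
c'\ge m\binom{m+2}3-\binom{m+3}4-\binom m2=(m^2-m)\frac{(m+1)(m+2)-4}{8}\ge2(m^2-m).
\]
We conclude by applying Lemma~\ref{noname}(b) to $Y$ and $Y_{m,2}$.
\end{proof}

We return to the theorem. For $e\ge1$, the group $G_{m,e}$ is a central extension of $\PGL(m)$ by $\mathbb{G}_m/\mu_e\cong\mathbb{G}_m$. The connecting map sends a central simple algebra $A$ to $e[A]$. By Hilbert's Theorem 90,
\begin{equation}\label{brauer}
H^1(K,G_{m,e})=\{\alpha\in\operatorname{Br}K:\ \operatorname{ind}\alpha\mid m,\ e\alpha=0\},
\end{equation}
and this also holds for $e=0$. The automorphism group of a torsor is $\PGL_1(A)$ or a $\mathbb{G}_m$-torsor over it, so it is rational. The primary decomposition of Brauer classes gives natural bijections
\[
H^1(K,G_{m,d-1})\cong\prod_pH^1(K,G_{m_p,e_p}).
\]
When $m_p>2$, we use the model $Y_{m_p,e_p}$ and put $X_p=X_{m_p,e_p}$. When $m_p=2$, we replace $G_{2,2}$ by $\PGL(2)$, which has the same torsors, use the model $\Mat_2^2$, and put $X_p=Z_2$. Lemma~\ref{compare} gives
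\[
X_{m,d-1}\approx_D\prod_pX_p,\qquad D=2(m^2-m)+2\sum_pm_p^2\le4m^2-2m.
\]

By \eqref{dim}, we have $\dim\M_d^n\ge4m^2-2m$ as soon as $\binom{m+d-1}d\ge5m-2$. This holds for $(m,d)=(3,4)$ and $(4,3)$, and persists when $m$ or $d$ increases. In the remaining case $(3,3)$ the product is empty, and $D=12<21=\dim\M_3^2$. So $D\le\dim\M_d^n$ always, and by Lemma~\ref{reduce}, $\M_d^n$ is birational to the product of $\prod X_p$ and an affine space.

When $m_p>2$, Lemma~\ref{reduce} shows that $\M_{e_p+1}^{m_p-1}$ is birational to the product of $X_p$ and an affine space. When $m_p=2$, both $\M_3^1$ and $Z_2$ are rational. Finally, $\sum_p\dim\M_{e_p+1}^{m_p-1}\le\dim\M_d^n$, because $\sum m_p\le m$ and the second factor in \eqref{dim} increases with $m$ and $d$. This proves (a).

If $m\mid d-1$, then $G_{m,d-1}$ and $\PGL(m)$ have the same torsors by \eqref{brauer}. Lemma~\ref{compare} gives $X_{m,d-1}\approx_DZ_m$ with $D=4m^2-2m\le\dim\M_d^n$. This proves (b).
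\end{proof}

For fixed $n$, only finitely many products occur in part (a), while $r$ tends to infinity with $d$. We obtain:

\begin{cor}
For each $n$ and all sufficiently large $d$, the space $\M_d^n$ is rational if and only if it is stably rational.
\end{cor}

\section{Rationality of $\M_d^n$}

Recall that $m_0$ is the largest divisor of $n+1$ all of whose prime factors divide $d-1$.

\begin{thm}\label{main}
Over any field, $\M_d^n$ is rational if $m_0\mid420$, or if $m_0\mid840$ and $d\equiv3\pmod4$. In particular, it is rational for all $d$ when $n\le6$; for all $n$ and $d$ with $\gcd(n+1,d-1)=1$; and for $d=3$ when $16\nmid n+1$.
\end{thm}

\begin{proof}
By Theorem~\ref{product}(a), it is enough to treat the seven spaces
\[
\M_3^1,\quad\M_4^2,\quad\M_5^3,\quad\M_3^3,\quad\M_3^7,\quad\M_6^4,\quad\M_8^6.
\]
The first is rational by Levy's theorem. The next two are rational by Theorem~\ref{product}(b) and the rationality of $Z_3$ and $Z_4$ \cite{For3,For4}. The last four have dimensions $64$, $896$, $1025$, and $20972$. By Lemma~\ref{reduce}, we must show that $X_{4,2}$, $X_{8,2}$, $X_{5,5}$, and $X_{7,7}$ are rational in these respective dimensions.

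The first two correspond to algebras of exponent $2$. The stable problem for these was studied, under restrictions on the field, by Saltman \cite{Sal02} in degree $4$, and by Saltman and Tignol \cite{ST} and Beneish \cite{Ben05} in degree $8$.

\begin{lem}
$X_{4,2}$ is rational in dimension $18$.
\end{lem}

\begin{proof}
Let $N_{4,2}$ act on the space $U'$ of quadratic forms $\sum_{i\le j}y_{ij}x_ix_j$. Its torus acts faithfully. An invariant Laurent monomial is determined by its exponents on the $y_{ij}$ with $i<j$. These form the lattice $\Lambda$ of integer weights on the edges of the complete graph on four vertices, with even sum at each vertex. The group $S_4$ acts faithfully on $\Lambda$. So $U'$ is a model, with invariant field $k(\Lambda)^{S_4}$, where $k(\Lambda)$ is the fraction field of the group algebra.

The four triangles and the three $4$-cycles generate $\Lambda$. Indeed, twice an edge is a sum of two triangles minus a $4$-cycle, and the triangles generate the cycles modulo $2$. As $\Lambda$ has rank $6$, there is just one relation: the triangles and the $4$-cycles have the same sum. The sum of coefficients $\Z^4\oplus\Z^3\to\Z$ takes this relation to $4-3=1$. Hence $\Lambda\oplus\Z\cong\Z^4\oplus\Z^3$ as $S_4$-lattices, and
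\[
U'/N_{4,2}\times\A^1\sim(\A^4\times\A^3)/S_4\sim\A^7.
\]
Now compare $U'$ with $U_{4,2}$ by Lemma~\ref{noname}(b), where $D=10+12-4$.
\end{proof}

\begin{lem}
$X_{8,2}$ is rational in dimension $136$.
\end{lem}

\begin{proof}
Write $k^8=W_1\oplus W_2$ with $W_i=k^4$, and let $\iota$ exchange the summands. Give both the same symplectic form, and let $\Sp(8)$ be the group of the orthogonal sum. Let $H_1,\ldots,H_5$ be the images in $G_{8,2}$ of the following groups:
\begin{align*}
H_1&:\ \{(g,{}^tg^{-1}):g\text{ monomial}\}\rtimes\langle\iota\rangle,&
H_2&:\ \{(g,{}^tg^{-1}):g\in\GL(4)\}\rtimes\langle\iota\rangle,\\
H_3&:\ (\GL(4)\times\GL(4))\rtimes\langle\iota\rangle,&
H_4&:\ (\Sp(4)\times\Sp(4))\rtimes\langle\iota\rangle,\\
H_5&:\ \Sp(8).
\end{align*}
We will find a model for $H_1$ with rational quotient, and move it along the chain
\begin{equation}\label{chain}
H_1\subset H_2\subset H_3\supset H_4\subset H_5\subset G_{8,2}.
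\end{equation}

\textit{Step 1.} Take twelve coordinates $y_{ij},y'_{ij}$, indexed by unordered pairs in $\{1,2,3,4\}$. Let the torus of $H_1$ act on them by $t_it_j$ and $(t_it_j)^{-1}$, let $S_4$ permute the indices, and let $\iota$ exchange $y$ and $y'$. The torus acts faithfully. Put
\[
a_{ij}=y_{ij}y'_{ij},\qquad b=(y_{12}y_{34},\ y_{13}y_{24},\ y_{14}y_{23}),\qquad b'=\iota(b).
\]
The invariant Laurent monomials are generated by the $a_{ij}$ and the ratios $b_i/b_j$. So the invariant field of the torus is $K=k(a,[b])$, where $[b]\in\PP^2$. It has transcendence degree $8$, and $S_4\times\langle\iota\rangle$ acts faithfully on it.

Let $c=b\times b'$ be the cross product. The field $K_0=k(a,[c])$ is fixed by $\iota$ and contains each $b_ib'_i$. The equations $c\cdot b=c\cdot b'=0$ say that $[b]$ lies on the line $\sum c_iT_i=0$ and on the smooth conic $T_1T_2T_3\sum c_ib_ib'_i/T_i=0$. Both are defined over $K_0$, so $[K:K_0]\le2$, and $K^\iota=K_0$. The group $S_4$ permutes the $a_{ij}$ and the homogeneous coordinates of $[c]$. After adding the permutation representation $k^4$ of $S_4$, we obtain a model for $H_1$ with quotient $(\A^4\times\A^6\times\PP^2)/S_4$. This is rational of dimension $12$, by Lemma~\ref{noname}(b).

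\textit{Step 2.} We show that each homogeneous space in \eqref{chain} is universally rational. The space $H_2/H_1$ is a variety of maximal tori. The spaces $H_3/H_2$, $H_3/H_4$, and $G_{8,2}/H_5$ are the open orbits in the representations $W_1\otimes W_2$, $\bigwedge^2W_1^*\oplus\bigwedge^2W_2^*$, and $\bigwedge^2(k^8)^*$. This leaves $H_5/H_4$. It is the quotient, by $\pi\mapsto1-\pi$, of the $16$-dimensional variety $\Pi$ of orthogonal projections onto nondegenerate $4$-dimensional subspaces.

We first show that $H_5/H_4$ is $H_4$-equivariantly birational to a representation. Write
\[
\pi=\begin{pmatrix}u&z\\z^*&v\end{pmatrix},
\]
where $*$ is the symplectic adjoint. Suppose $w$ is an endomorphism of a $4$-dimensional symplectic space with $\langle wx,x\rangle=0$ for all $x$. Then $w$ satisfies its Pfaffian characteristic polynomial $\nu(T-w)=T^2-t(w)T+\nu(w)$, where $t$ is linear, $\nu$ is quadratic, and $t(1)=2$ \cite[\S2]{KMRT}. This applies to $u$, $v$, and $zz^*$. The function $t(u)+t(v)$ is the Pfaffian trace of $\pi$, so it equals $2$. Put
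\[
\tau=t(u)-1,\qquad y=z/\tau,\qquad\theta=\nu(u)/\tau^2.
\]
These are defined, since $\tau=1$ at the projection onto $W_1$. From $\pi^2=\pi$ we get $zz^*=u-u^2=\nu(u)-\tau u$, that is, $u=\tau(\theta-yy^*)$. Applying $t$ and $\nu$ gives
\[
\tau^{-1}=2\theta-t(yy^*)-1,\qquad\theta^2-(t(yy^*)+1)\theta+\nu(yy^*)=0.
\]
Thus $y$ and $\theta$ determine $\tau$, $z$, and $u$. They also determine $v$ through $uz+zv=z$, since $z$ is invertible for the projection onto the graph of a general scalar. Hence $[k(\Pi):k(y)]\le2$. As $y$ is unchanged by $\pi\mapsto1-\pi$, its $16$ entries are birational coordinates on $H_5/H_4$. The group $H_4$ acts linearly on them: $(g,h)$ sends $y$ to $gyh^{-1}$, and $\iota$ sends $y$ to $-y^*$.

It remains to see that every $H_5$-torsor comes from an $H_4$-torsor. An $H_5$-torsor is a central simple algebra $A$ of degree $8$ with a symplectic involution \cite[\S29]{KMRT}. We use Rowen's theorem, in the form proved over arbitrary fields by Becher, Grenier-Boley, and Tignol \cite[\S7]{BGT}: the symmetric elements of $A$ contain a tensor product of two quadratic \'etale algebras, over which $A$ is free. Over a separable closure, either factor is spanned by two symmetric idempotents of rank $4$. This unordered pair is a rational point on the twisted form of $H_5/H_4$, and so gives the required reduction.

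\textit{Step 3.} Apply Lemma~\ref{noname}(c) along \eqref{chain}. The quotient changes only on passing from $H_3$ to $H_4$, where it is multiplied by $\A^{12}$. We obtain a model for $G_{8,2}$ of dimension $24+64=88$, with rational quotient. Compare it with $Y_{8,2}$ by Lemma~\ref{noname}(b), where $D=88+112-64=136$.
\end{proof}

The last lemma is an effective form of the theorem of Bessenrodt and Le Bruyn \cite{BL}. The comparison with the dual root lattice is theirs, and induction from the normalizer of a Sylow subgroup was used for this problem by Beneish \cite{Ben98}. For $\M_6^4$ one could instead combine Theorem~\ref{product}(b) with \cite{Bel}.

\begin{lem}
$X_{5,5}$ is rational in dimension $436$, and $X_{7,7}$ is rational in dimension $17333$.
\end{lem}

\begin{proof}
Let $p$ be $5$ or $7$, and $S=S_p$. By \eqref{brauer} and Lemma~\ref{compare}, $X_{p,p}\approx_DX_{p,0}$ with $D=4(p^2-p)\le168$, so we may work with $X_{p,0}$. Let $E=\Z^p$, with basis $\epsilon_i$, and let $A\subset E$ be the sublattice of sum zero. Let $B$ be the permutation lattice on ordered pairs $i\ne j$. The map $(i,j)\mapsto\epsilon_i-\epsilon_j$ and its dual give exact sequences
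\begin{equation}\label{seq}
0\to L\to B\to A\to0,\qquad0\to A^*\to B\to L^*\to0.
\end{equation}
By construction, $k(X_{p,0})=k(L)^S$.

Let $C=\F_p^\times$, and let $N=\F_p\rtimes C\subset S$ be the affine group. We view a $C$-lattice $R$ also as an $N$-lattice, and put $I(R)=\Ind_N^SR$ and $J(R)=\Ind_C^SR$. Let $R_2=\Z[C]$. Let $R_1$ be the permutation $C$-lattice with orbits of sizes $2,1,1$ if $p=5$, and $3,2,1$ if $p=7$. Both have rank $p-1$. If $\chi:C\to\Z_p^\times$ is the Teichm\"uller character, comparing characters gives
\begin{equation}\label{char}
\chi\oplus\chi^{-1}\oplus R_1\cong1\oplus1\oplus R_2\quad\text{over }\Z_p.
\end{equation}
Consider the lattices
\[
\mathcal L=L\oplus L^*\oplus E^2\oplus I(R_1)\oplus J(R_2),\qquad
\mathcal P=B^2\oplus\Z^2\oplus I(R_2)\oplus J(R_1),
\]
the second of which is a permutation lattice. We claim that they are isomorphic over $\Z_\ell$ for every prime $\ell$.

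\textit{Case 1.} $\ell\ne p$. Over $\Z_\ell$ we have $E=A\oplus\Z_\ell$. The map $E\to B$ sending $\epsilon_i$ to $\sum_{j\ne i}(i,j)$, followed by $B\to A$, is multiplication by $p$ on $A$. So \eqref{seq} splits, and $L\oplus E\cong B\oplus\Z_\ell\cong L^*\oplus E$. Next,
\[
J(R)=\Ind_N^S(R\otimes E)=I(R)\oplus\Ind_N^S(R\otimes A).
\]
Here $R\otimes A$ is a module with semilinear $C$-action over $\Z_\ell[x]/(1+x+\cdots+x^{p-1})$. This ring is \'etale and Galois over $\Z_\ell$ with group $C$. By descent, $R\otimes A$ depends only on the rank of $R$. Hence $I(R_1)\oplus J(R_2)\cong I(R_2)\oplus J(R_1)$, and the claim follows.

\textit{Case 2.} $\ell=p$. Work over $\Z_p$, and write $\equiv$ for isomorphism after adding projective lattices to both sides. The lattices $E$, $B$, and $J(R_i)$ are projective, being induced from subgroups of order prime to $p$. The Sylow subgroup $\F_p$ has exactly one fixed point on $S/N$, so $I(1)$ is the sum of the trivial lattice and a projective one. Tensoring with $L$ gives $\Ind_N^SL\equiv L$.

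Identify $E$ with the local ring $\Z_p[\F_p]$ and $A$ with its augmentation ideal. The group $C$ acts on $A/A^2\cong\F_p$ through $\chi$. By Nakayama's lemma, the ideal $A$ is generated by a $\chi$-eigenvector. Multiplication by this vector gives an exact sequence of $N$-lattices
\[
0\to\chi\to E\otimes\chi\to A\to0.
\]
By Schanuel's lemma, $L\equiv\chi$ over $N$. Hence $L\equiv I(\chi)$ and $L^*\equiv I(\chi^{-1})$ over $S$, and \eqref{char} gives $\mathcal L\equiv\mathcal P$. By Case 1, $\mathcal L$ and $\mathcal P$ have the same character. Projective $\Z_p[S]$-lattices are determined by their characters \cite[\S16.1]{Ser}, so the added summands are isomorphic. We cancel them by the Krull--Schmidt theorem, which proves the claim.

To pass to an isomorphism over $\Z$, we add $\mathcal Y=\bigoplus_\lambda\Z[S/S_\lambda]$. Here $\lambda$ runs over the partitions of $p$, and $S_\lambda$ is the Young subgroup. Summing multinomial coefficients, we find that $\mathcal Y$ has rank $246$ for $p=5$ and $11481$ for $p=7$.

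The automorphism group of $(\mathcal P\oplus\mathcal Y)\otimes\Q$ is $\Gamma=\prod_\mu\GL(n_\mu)$, with one factor for each partition $\mu$. The lattices everywhere locally isomorphic to $\mathcal P\oplus\mathcal Y$ are classified by $\Gamma(\Q)\backslash\Gamma(\mathbf A_f)/\mathcal K$, where $\mathbf A_f$ is the ring of finite adeles and $\mathcal K$ is the automorphism group of $(\mathcal P\oplus\mathcal Y)\otimes\hat\Z$. Scaling each summand of $\mathcal Y$ by a unit $u_\lambda\in\hat\Z^\times$ gives an element of $\mathcal K$ with determinants $\prod_\lambda u_\lambda^{K_{\mu\lambda}}$, where $(K_{\mu\lambda})$ is the Kostka matrix. This matrix is unitriangular, so $\det\mathcal K=\prod_\mu\hat\Z^\times$. Since $\mathbf A_f^\times=\Q^\times\hat\Z^\times$, every double coset meets $\prod_\mu\SL(n_\mu,\mathbf A_f)$. By strong approximation there is only one double coset. Therefore
\[
\mathcal L\oplus\mathcal Y\cong\mathcal P\oplus\mathcal Y.
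\]

Now put $\Lambda=B\oplus L\oplus E^2\oplus I(R_1)\oplus J(R_2)\oplus\mathcal Y$. The quotient $\Lambda/L$ is a permutation lattice. By \eqref{seq}, so is $\Lambda/A^*\cong\mathcal L\oplus\mathcal Y$. As $L$ and $A^*$ are faithful, $k(\Lambda)^S$ is the function field of a torsor under a quasi-trivial torus, both over $k(L)^S$ and over $k(A^*)^S$. It is therefore purely transcendental over both; compare \cite[\S1]{Len}. The field $k(A^*)$ is generated by elements $y_1,\ldots,y_p$ with the single relation $y_1\cdots y_p=1$. Its invariant field is freely generated by the first $p-1$ elementary symmetric functions. So $X_{p,0}$ is rational in dimension $\operatorname{rank}\Lambda$. For $p=5$ and $p=7$ respectively, this rank is
\[
20+16+10+24+120+246=436,\qquad42+36+14+720+5040+11481=17333.\qedhere
\]
\end{proof}

Since $18\le64$, $136\le896$, $436\le1025$, and $17333\le20972$, all seven spaces are rational.
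\end{proof}

Theorem~\ref{product} reduces what is left of Levy's expectation to the spaces $\M_{p^b+1}^{p^a-1}$ with $1\le b\le a$. In order of $n$, the first ones we cannot decide are $\M_5^7$, $\M_9^7$, $\M_4^8$, $\M_{10}^8$, and $\M_{12}^{10}$. The second, fourth, and fifth of these are stably birational to $Z_8$, $Z_9$, and $Z_{11}$. Our argument for primes stops at $7$ because \eqref{char} requires $\chi+\chi^{-1}$ to take rational values. A weaker conclusion does hold for all primes. Saltman \cite[Corollary 5.3]{Sal84} showed that $Z_p$ is retract rational, so Theorem~\ref{product} shows that $\M_d^n$ is retract rational whenever $m_0$ is squarefree.

\end{document}
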